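\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Li}{Li}

\title{\Large\bfseries Large deviations for the number of real eigenvalues\\ of products of real Gaussian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The probability that a product of $m$ independent $N\times N$ real Gaussian matrices has exactly $k$ real eigenvalues is given by a determinant formula of Forrester and Ipsen. We find its logarithmic asymptotics for large $N$, with $m$ and $k$ depending on $N$ in an arbitrary way. Whenever $k$ is of larger order than $\sqrt{mN}$, the rate is the least logarithmic energy of a unit charge shared in prescribed proportions between the unit circle and its image under $z\mapsto((1+z)/2)^m$. In the remaining range we give the rate explicitly. The matrix in the determinant is not symmetric, and our analysis rests instead on an interpretation of its minors in terms of non-intersecting paths.
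\end{abstract}

\section{Introduction}

The spectrum of a real matrix consists of real eigenvalues and complex conjugate pairs, and for a random matrix one may ask how likely each division is. For an $N\times N$ matrix of independent standard real Gaussians (a real Ginibre matrix), Edelman \cite{Ed97} showed that all eigenvalues are real with probability $2^{-N(N-1)/4}$. At the other extreme, Kanzieper et al.\ \cite{KPTTZ} proved for even $N$ that the probability of no real eigenvalue has logarithm asymptotic to $-\Li_{3/2}(1)\sqrt{N/2\pi}$, where $\Li$ is the polylogarithm. The probability of $k$ real eigenvalues was related to an electrostatics problem in the plane for $k$ proportional to $N$ in \cite{GPTW}, and its rate for $k$ proportional to $\sqrt N$ was found by Byun, Jalowy, Lee and Schehr \cite{BJLS}. See also \cite{ABL,BMS,Fo25} for the elliptic and spherical ensembles.

Consider now the product $P_m=X_1\cdots X_m$ of independent $N\times N$ real Ginibre matrices. Let $p_{N,k}^{P_m}$ be the probability that it has exactly $k$ real eigenvalues, where always $k\equiv N \pmod 2$. Forrester and Ipsen \cite[Theorem 1]{FI16} expressed the generating function of these probabilities as a determinant of Meijer $G$-functions. Much is known about the typical behaviour. For fixed $m$ the mean number of real eigenvalues is asymptotic to $\sqrt{2mN/\pi}$ \cite{Si17} and the fluctuations are Gaussian \cite{FS21}, while for $m$ proportional to $N$ the mean and variance were computed by Akemann and Byun \cite{AB22}. Rare events are less well understood. Forrester \cite{Fo13} found the leading decay of $p_{N,N}^{P_m}$ for fixed $m$, and a numerical fit in \cite{FI16} gave $N^{-1/2}\log p_{N,0}^{P_2}\approx-1.474$. One obstacle, emphasised in \cite{Fo23}, is that for $m\ge2$ the determinant no longer involves a symmetric matrix.

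The aim of this paper is to evaluate $\log p_{N,k}^{P_m}$ asymptotically over the whole range of $m$ and $k$. To state the main result, let $\T$ be the unit circle and put
\[
\phi(z)=\Big(\frac{1+z}2\Big)^m,\qquad \mathcal C_m=\phi(\T),\qquad I(\mu)=\iint\log\frac1{|z-w|}\,d\mu(z)\,d\mu(w).
\]
The curve $\mathcal C_m$ lies in the closed unit disc and touches $\T$ only at $1$. It is a circle for $m=1$ and a cardioid for $m=2$. For $0\le\alpha\le1$ define
\begin{equation}\label{Em}
E_m(\alpha)=\min I\big(\alpha\mu+(1-\alpha)\nu\big),
\end{equation}
where the minimum is over probability measures $\mu$ on $\mathcal C_m$ and $\nu$ on $\T$. Define also
\begin{equation}\label{Einf}
E_\infty(\alpha)=\frac{\pi^2}6\,r^3(4-3r),\qquad r=1-\sqrt{1-\alpha}.
\end{equation}

\begin{thm}\label{T1}
Let $N\to\infty$, with $m\ge1$ and $k\le N$ depending on $N$ in any way such that $k/\sqrt{mN}\to\infty$. Then
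\begin{equation}\label{main}
\log p_{N,k}^{P_m}\sim-\frac{N^2}4\,E_m\Big(\frac kN\Big).
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] for fixed $m$, the two sides of \eqref{main} differ by $O(N\log N)$, uniformly in $0\le k\le N$;
\item[(ii)] $E_m(\alpha)\sim E_\infty(\alpha)/m$ whenever $\alpha>0$ and $\alpha/m\to0$.
\end{itemize}
\end{thm}

Thus the rate is elementary unless $m$ is bounded and $k$ is of order $N$. For example, $\log p_{N,k}^{P_m}\sim-\pi^2k^3/(48mN)$ throughout $\sqrt{mN}\ll k\ll N$, a law suggested for $m=1$ by a matching argument in \cite{BJLS}. We will also see that
\begin{equation}\label{E1}
E_m(1)=m\log\frac{\Gamma(1+2/m)}{\Gamma(1+1/m)^2},
\end{equation}
so that the case $k=N$ of (i) recovers the result of \cite{Fo13}.

Our second theorem treats the remaining range $k=O(\sqrt{mN})$. Let $\kappa_v$ be the law of the integer nearest to a centred Gaussian of variance $v$, and put
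\[
\sigma_v(\theta)=\sum_{l\in\mathbb Z}\kappa_v(l)e^{il\theta},\qquad
\Phi_v(\zeta)=\frac1{2\pi}\int_{-\pi}^\pi\log\big(1+(\zeta-1)\sigma_v(\theta)\big)\,d\theta,
\]
\[
J(x)=\sup_{\zeta>0}\Big\{\frac x2\log\zeta+\frac{\Li_{3/2}(1-\zeta)}{\sqrt{2\pi}}\Big\},\qquad
J_\tau(\alpha)=\frac12\sup_{\zeta>0}\Big\{\alpha\log\zeta-\int_0^1\Phi_{t/\tau}(\zeta)\,dt\Big\}.
\]
The function $J$ is the rate found for $m=1$ in \cite{BJLS}.

\begin{thm}\label{T2}
Let $N\to\infty$.
\begin{itemize}
\item[(a)] If $m/N\to0$ and $k/\sqrt{mN}\to x\in[0,\infty)$, then
\[
-\log p_{N,k}^{P_m}=\sqrt{mN}\,\big(J(x)+o(1)\big)+\frac m{16}\log\frac{N+1}{k+1}.
\]
\item[(b)] If $m/N\to\tau\in(0,\infty)$ and $k/N\to\alpha\in(0,1]$, then $-\log p_{N,k}^{P_m}=N(J_\tau(\alpha)+o(1))$.
\item[(c)] If $m/N\to\infty$, or if $m/N\to\tau\in(0,\infty)$ and $k/N\to0$, then
\[
-\log p_{N,k}^{P_m}=(1+o(1))\,\frac m{16}\log\frac{N+1}{k+1}+o(N).
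\]
\end{itemize}
\end{thm}

Every sequence $(N,m,k)$ with $N\to\infty$ has a subsequence covered by one of the two theorems. In particular, for even $N$ and uniformly in $m$,
\[
-\log p_{N,0}^{P_m}\sim\Li_{3/2}(1)\sqrt{\frac{mN}{2\pi}}+\frac m{16}\log N,
\]
which identifies the numerical constant of \cite{FI16} as $\Li_{3/2}(1)/\sqrt\pi=1.4738\ldots$. All these results concern the logarithm of the probability. We do not determine prefactors, nor do we give a closed form for \eqref{Em} when $m$ is finite and $0<\alpha<1$.

In section~\ref{sec:paths} we interpret the determinant in terms of non-intersecting paths and estimate its entries. Section~\ref{sec:fixed} treats fixed $m$ by comparison with a log-gas on two curves. Section~\ref{sec:mid} treats the range $\sqrt{mN}\ll k\ll mN$ and completes the proof of Theorem~\ref{T1}. Theorem~\ref{T2} is proved in section~\ref{sec:typ}.

\section{Determinant formula and non-intersecting paths}\label{sec:paths}

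Throughout, $n=\lfloor N/2\rfloor$, $j=\lfloor k/2\rfloor$, $p_{N,k}=p_{N,k}^{P_m}$ and $Z(\zeta)=\sum_kp_{N,k}\zeta^{\lfloor k/2\rfloor}$. We write $e_j(A)$ for the sum of the $j\times j$ principal minors of a matrix $A$. The letters $c,C$ denote positive constants, which in this section are absolute.

\subsection{Probabilistic form of the determinant}

For $s>0$ let $Y_s$ be the logarithm of a product of $m$ independent gamma variables of shape $s$, and put $Y_0=-\infty$. A prime denotes an independent copy. With $\psi=\Gamma'/\Gamma$,
\[
u_s(z):=\E\, e^{zY_s}=\Big(\frac{\Gamma(s+z)}{\Gamma(s)}\Big)^m,\qquad \ell(s):=\E\, Y_s=m\psi(s).
\]
By Mellin inversion, the Meijer $G$-function $a_{i,l}$ of \cite{FI16} equals $(\Gamma(i-\frac12)\Gamma(l))^mA_{il}$, where $A_{il}=\PP(Y_{i-1/2}<Y'_l)$. After normalising rows and columns, \cite[Theorem 1]{FI16} states that for even $N$
\begin{equation}\label{FI}
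Z(\zeta)=\det\big[\delta_{il}+(\zeta-1)(A_{il}-A_{i,l-1})\big]_{i,l=1,\dots,n}.
\end{equation}
For odd $N$ the row index runs to $n+1$ and a column of ones is appended. (The coefficient of $a_{i,l-1}$ is $(l-1)^m$, as dictated by the skew-orthogonal polynomials $x^{2l-1}-(2l-2)^mx^{2l-3}$ of \cite{FI16}. The factor $2^{-2}$ in the arXiv version of the theorem should read $2^{-m}$.)

Define the \emph{sites} $a_1,a_2,\dots$ by $a_i=i-\frac12$ for even $N$ and $a_i=i$ for odd $N$. For sites $a,b$ put
\[
M_{ab}=\PP(Y_a<Y'_{b+1/2})-\PP(Y_a<Y'_{b-1/2}),
\]
and let $M$ be the matrix of these entries on the first $n$ sites. For both parities,
\begin{equation}\label{ZM}
Z(\zeta)=\det\big(\mathbb I+(\zeta-1)M\big).
\end{equation}
For even $N$ this is \eqref{FI}. For odd $N$, replace the first $n$ columns by their partial sums, subtract from each row the next one, expand along the last column and transpose.

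\subsection{Non-intersecting paths}\label{sub:paths}

Fix a large site $\Lambda$ and consider the following schedule of jumps. First, for $s=a_1,a_1+1,\dots,\Lambda-1$, there are $m$ jumps to the right, each exponential with rate $s$. Then, for $s=\Lambda-\frac12,\Lambda-\frac32,\dots,a_1-\frac12$, there are $m$ jumps to the left, each exponential with rate $s$. A jump of rate $0$ is infinite.

The \emph{walker from the site $a$} starts at the origin just before the first jump of rate $a$, and is stopped when it returns to the origin. It \emph{ends at the site $b$} if this happens during a jump of rate $b-\frac12$. Let $M^\Lambda_{ab}$ be the probability of this event. Independent walkers are \emph{disjoint} if no two of them cover a common point during the same jump of the schedule.

\begin{lemma}\label{paths}
As $\Lambda\to\infty$ we have $M^\Lambda_{ab}\to M_{ab}$. For sites $b_1<\dots<b_q$ and $b'_1<\dots<b'_q$, the minor $\det[M^\Lambda_{b_ib'_l}]$ is the probability that walkers from $b_1,\dots,b_q$ are disjoint and end at $b'_1,\dots,b'_q$ respectively. The same holds if each $b'_l$ is replaced by one specified jump of rate $b'_l-\frac12$.
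\end{lemma}

\begin{proof}
A gamma variable of shape $s$ has the law of one of shape $s+1$ multiplied by $e^{-\xi/s}$, with $\xi$ an independent standard exponential. Hence, after the leftward jumps of rate $s$, the unstopped walker from $a$ is distributed as $(Y_\Lambda-Y_a)-(Y'_{\Lambda+1/2}-Y'_s)$, for suitable couplings. Since $Y_\Lambda-Y'_{\Lambda+1/2}\to0$ in probability, this converges in law to $Y'_s-Y_a$, which gives the first claim.

For specified final jumps we use the argument of Karlin and McGregor \cite{KM59} and Lindstr\"om \cite{Li73}. When two walkers first meet they are in the course of the same jump, and by lack of memory their continuations have the same law. Exchanging the continuations cancels all intersecting configurations in the expansion of the determinant. The paths lie in a half-plane and have their end points on its boundary, so disjoint paths are nested and only the identity permutation survives. Summing over the final jumps completes the proof.
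\end{proof}

This is close in spirit to the total positivity of sums of random variables found by Karlin and Proschan \cite{KP60}. The lemma shows that all minors of $M$ are non-negative, so its eigenvalues are real and non-negative \cite{Pi10}. The row sums of $M$ are less than one, and $\det M=p_{N,N}>0$. Therefore
\[
Z(\zeta)=\prod_{i=1}^n\big(1+(\zeta-1)\lambda_i\big),\qquad 1>\lambda_1\ge\dots\ge\lambda_n>0,
\]
in agreement with the numerical observation in \cite{Fo23}. So $p_{N,k}$ is the probability of $j$ successes in independent trials with success probabilities $\lambda_i$, and
\begin{equation}\label{sandwich}
\lambda_1\cdots\lambda_j\prod_{i>j}(1-\lambda_i)\le p_{N,k}\le e_j(M).
\end{equation}
If the mean number of successes in independent trials is an integer, then it is also the mode \cite{Da64}. Applying this after an exponential tilt gives
\begin{equation}\label{Leg}
\log p_{N,k}=\inf_{\zeta>0}\Psi(\zeta)+O(\log N),\qquad\Psi(\zeta)=\log Z(\zeta)-j\log\zeta .
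\end{equation}
Finally, cover the sites by disjoint intervals $B$, and let $M_B=[M_{ab}]_{a,b\in B}$. Dropping the condition that walkers from different intervals be disjoint gives
\begin{equation}\label{Fischer}
\det(\mathbb I+tM)\le\prod_B\det(\mathbb I+tM_B),\qquad t\ge0.
\end{equation}

\subsection{Matrix elements}

Put $\varphi_{ab}(y)=\PP(Y_a+y<Y'_{b+1/2})-\PP(Y_a+y<Y'_{b-1/2})$, so that $M_{ab}=\varphi_{ab}(0)$. For $b>\frac12$, Laplace inversion along $z=\sigma+it$ gives
\begin{equation}\label{inv}
\varphi_{ab}(y)=\frac1{2\pi}\int_\R e^{-zy}u_a(-z)v_b(z)\,dt,\qquad v_b(z)=\frac{u_{b+1/2}(z)-u_{b-1/2}(z)}z.
\end{equation}
The identity $u_{s+1}(z)=(1+z/s)^mu_s(z)$ and the product formula for $|\Gamma|$ show that
\begin{equation}\label{uv}
|v_b(z)|\le\frac m{b-\frac12}\max_\pm|u_{b\pm1/2}(z)|,\qquad |u_s(z)|\le u_s(\sigma)e^{-\Xi_{s+\sigma}(t)/2},
\end{equation}
where $\Xi_s(t)=m\int_s^\infty\log(1+t^2/x^2)\,dx$. This function is decreasing in $s$, and is even and convex in $t$. It is asymptotic to $mt^2/s$ for $t=o(s)$, and is always at least $cm\min(t^2/s,|t|)$. Consequently, for $a_0\ge4$, $a,b\in[a_0/2,2a_0]$ and $|\sigma|\le a_0/8$,
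\begin{equation}\label{master}
|u_a(-z)v_b(z)|\le\frac{Cm}{a_0}\max_\pm\exp\Big(\sigma\big(\ell(b\pm\tfrac12)-\ell(a)\big)+\frac{Cm\sigma^2}{a_0}\Big)\,e^{-cm\min(t^2/a_0,|t|)}.
\end{equation}
The last factor has integral $O(\sqrt{a_0/m})$.

\begin{lemma}\label{entries}
\begin{itemize}
\item[(i)] For all sites, $M_{ab}\le C\min\big(1,\sqrt{m/(a+b)}\big)\exp\big(-cm(a-b)^2/(a+b)\big)$.
\item[(ii)] Let $a\to\infty$ with $m/a$ bounded, and put $v=2a/m$. Then $M_{bb'}\sim\kappa_v(b'-b)$, uniformly for $b,b'=a+O(\sqrt v)$.
\item[(iii)] Put $q_a=\PP(Y_a>Y'_{a+1/2})$ and $\rho_a=\big(\Gamma(a+\frac14)^2/(\Gamma(a)\Gamma(a+\frac12))\big)^m$. Then $\rho_a$ increases with $a$, and
\[
\tfrac12e^{-C\sqrt{m/a}}\rho_a\le q_a\le1-M_{aa}\le2\rho_a,\qquad\log\rho_a=-\frac m{16a}+O\Big(\frac m{a^2}\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $s<s'$, Chernoff's inequality with exponent $(s'-s)/2$ gives
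\begin{equation}\label{Chernoff}
\PP(Y_s>Y'_{s'})\le\Big(\frac{\Gamma((s+s')/2)^2}{\Gamma(s)\Gamma(s')}\Big)^m\le e^{-m(s'-s)^2/(4s')}.
\end{equation}
This proves (i) unless $a\ge4$, $m\le a+b$ and $a/2\le b\le2a$. (When $b/a\notin[\frac12,2]$, the prefactor is absorbed by reducing $c$.) In the remaining case, use \eqref{inv} and \eqref{master} with $\sigma$ a small multiple of $a-b$.

For (ii), take $\sigma=0$ in \eqref{inv} and put $\theta=mt/a$. For $t=O(\sqrt{a/m})$ and $s\sim a$ we have $\log u_s(it)=it\ell(s)-mt^2/(2a)+o(1)$ and $(1+it/s)^m-1=e^{i\theta}-1+o(|\theta|)$. Dominated convergence, justified by \eqref{master}, yields
\[
M_{bb'}=\frac1{2\pi}\int_\R e^{-v\theta^2/2+i\theta(b'-b)}\,\frac{\sin(\theta/2)}{\theta/2}\,d\theta+o(v^{-1/2}).
\]
The main term is $\kappa_v(b'-b)$, which is of order $v^{-1/2}$ in the stated range.

For (iii), note that $\log\rho_a$ is $-m$ times a second difference of $\log\Gamma$ with step $\frac14$. This gives the expansion and the monotonicity. Since $1-M_{aa}=q_a+q_{a-1/2}$, the upper bound follows from \eqref{Chernoff}. An exponential tilt gives $q_a=\rho_a\,\E[e^{-D/4};D>0]$, where $D=Y_{a+1/4}-Y'_{a+1/4}$ is symmetric with variance $O(m/a)$. Jensen's inequality then gives the lower bound.
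\end{proof}

In particular $\tr M\le C\omega$, where $\omega=\min(N,\sqrt{mN})$.

Let $(\mathsf X_p)_{p\ge0}$ be the Markov chain on all sites with transition probabilities $M_{ab}$, killed with the missing mass. For a site $a$, let $T$ be the first time $p\ge1$ at which $\mathsf X_p\ge a$. Taking successive Schur complements in \eqref{ZM}, we have for $0\le\zeta\le1$
\begin{equation}\label{pivot}
Z(\zeta)=\prod_{a\le a_n}d_a(\zeta),\qquad d_a(\zeta)=1-\E_a\big[(1-\zeta)^T;\mathsf X_T=a\big].
\end{equation}
The function $d_a$ is increasing, and consideration of the first step shows that
\begin{equation}\label{dbounds}
\max(\zeta,q_a)\le d_a(\zeta)\le\min(1,\zeta+2\rho_a).
\end{equation}

\section{A fixed number of factors}\label{sec:fixed}

In this section $m$ is fixed and constants may depend on it. We use standard facts of logarithmic potential theory \cite{ST97}.

\subsection{The rate function}

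\begin{lemma}\label{rate}
The function $E_m$ is convex and Lipschitz on $[0,1]$, is positive on $(0,1]$, and satisfies \eqref{E1}.
\end{lemma}

\begin{proof}
The energy $I$ is convex and lower semicontinuous on probability measures on the closed unit disc. It is non-negative there, and vanishes only for the uniform measure on $\T$. So the minimum in \eqref{Em} is attained, $E_m$ is convex, $E_m(0)=0$, and $E_m(\alpha)>0$ for $\alpha>0$.

Let $\mu_*$ be the equilibrium measure of $\mathcal C_m$. Its potential equals $E_m(1)$ on $\mathcal C_m$ and is bounded on $\T$. Expanding $I(\alpha\mu+(1-\alpha)\nu-\mu_*)\ge0$ gives $E_m(\alpha)\ge E_m(1)-C(1-\alpha)$. With convexity, this gives the Lipschitz property.

Up to the point $0$, the curve $\mathcal C_m$ is the image of the line $\operatorname{Re}\Omega=1$ under $\Omega\mapsto\Omega^{-m}$. This map sends the regular $m$-gon circumscribed about $\T$ onto the exterior of $\mathcal C_m$. (The polygon is a half-plane for $m=1$ and a strip for $m=2$.) Comparing Green functions gives $E_m(1)=m\log R$, where $R$ is the conformal radius of the polygon at $0$. By the Schwarz--Christoffel formula,
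\[
\frac1R=\int_0^1(1+t^m)^{-2/m}\,dt=\frac{\Gamma(1+1/m)^2}{\Gamma(1+2/m)}.\qedhere
\]
\end{proof}

\subsection{Comparison with a Gram matrix}

With $d\varsigma$ the uniform probability measure on $\T$, let
\[
H_n=\Big[\int_\T\phi(z)^i\,\overline{\phi(z)}{}^{\,l}\,d\varsigma(z)\Big]_{i,l=0,\dots,n-1}.
\]

\begin{lemma}\label{compare}
For $n\ge2$ and $0\le j\le n$, we have $n^{-Cj}e_j(H_n)\le e_j(M)\le n^{Cj}e_j(H_{n+1})$.
\end{lemma}

\begin{proof}
For a weight $w$ on $(0,\infty)$ put $Q_w(P)=\int_0^\infty|P(u)|^2e^{-2u}w(u)\,du$. Let $\widehat H_w$ be the matrix of this form in the basis $u^{mi}/(mi)!$. The Laplace transform of $u^{mi}e^{-u}/(mi)!$ at an imaginary point $\mathrm it$ is $(1+\mathrm it)^{-mi-1}$, and $(1+\mathrm it)^{-1}=(1+z)/2$ with $z\in\T$. So Plancherel's theorem gives $\widehat H_1=\frac12H_n$ in size $n$.

On polynomials of degree at most $mn$, the forms $Q_{u^\gamma}$ and $Q_1$ are equivalent up to a factor $n^C$, for each fixed $\gamma>-1$. This is because the norms of the Laguerre polynomials, and the coefficients connecting two Laguerre families, have polynomial size. It follows that
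\begin{equation}\label{forms}
Q_w\le n^CQ_1\ \text{ if }w\le Cu^{-1/2}(1+u)^C,\qquad Q_w\ge n^{-C}Q_1\ \text{ if }w\ge c\min(u,1/u)^\gamma .
\end{equation}
For the second statement, use $Q_{u^\gamma}^2\le Q_w\,Q_{u^{2\gamma}/w}$ and the first.

The density of $Y_s$ is $f_s(y)=e^{sy}W(y)/\Gamma(s)^m$, where $W(y)=G^{m,0}_{0,m}(e^y)$ is the Meijer $G$-function with all parameters zero. Put $u=me^{y/m}$. The classical asymptotics of this function at $0$ and $\infty$ (see \cite{Fi72} for the latter) give
\[
c(1+u)^{-C}\le e^uW(y)\le C(1+|y|)^{m-1}.
\]
By Stirling's formula, for fixed $s$ and $0\le i\le n$, the ratio of $e^{iy}/\Gamma(s+i)^m$ to $u^{mi}/(mi)!$ is a constant between $n^{-C}$ and $n^C$.

\emph{Lower bound.} In Lemma~\ref{paths}, keep only the configurations in which each walker is stopped during the first jump of the relevant rate. This shows that each principal minor of $M$ is at least the corresponding minor of
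\[
\widetilde M_{ab}=\E\big[e^{-(b-1/2)(Y'_{b+1/2}-Y_a)};Y'_{b+1/2}>Y_a\big]
=\int_\R f_a(y)\,\frac{e^{(b-1/2)y}}{\Gamma(b+\frac12)^m}\int_y^\infty e^xW(x)\,dx\,dy .
\]
The inner integral is at least $c(1+u)^{-C}e^{-u}$. Hence $\widetilde M=D_1\widehat H_wD_2$, where $D_1,D_2$ are diagonal with entries between $n^{-C}$ and $n^C$, and $w$ satisfies the second condition in \eqref{forms}. Principal minors are monotone in the positive definite order, so the lower bound follows.

\emph{Upper bound.} The matrix $M$ is the product of $[\PP(Y_a<Y'_s)]_{a,s}$ with a difference matrix of norm at most $2$. Here $s$ runs over the non-zero numbers among $a_1-\frac12,\dots,a_n+\frac12$. The first factor is $\mathcal F\,\mathcal U\mathcal G^*$, where $\mathcal F$ and $\mathcal G$ have rows $f_a(y)\sqrt{1+y^2}$ and $f_s(y)\sqrt{1+y^2}$ in $L^2(\R)$. The operator $\mathcal U$ has kernel $\mathbf 1_{y<y'}(1+y^2)^{-1/2}(1+y'^2)^{-1/2}$, so its norm is at most $\pi$. Therefore
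\[
e_j(M)\le\binom nj\|\wedge^jM\|\le\binom nj(2\pi)^j\,e_j(\mathcal{FF}^*)^{1/2}e_j(\mathcal{GG}^*)^{1/2}.
\]
Both Gram matrices have size at most $n+1$. Both are of the form $D_1\widehat H_wD_1$, with $D_1$ as before and $w$ satisfying the first condition in \eqref{forms}. This gives the upper bound.
\end{proof}

\subsection{A log-gas on two curves}

\begin{lemma}\label{gas}
Uniformly in $0\le j\le n$, we have $\log e_j(H_n)=-n^2E_m(j/n)+O(n\log n)$.
\end{lemma}

\begin{proof}
The matrix $\mathbb I+tH_n$ is the Gram matrix of the monomials for the measure $\varsigma+t\phi_*\varsigma$. With $\Delta$ the Vandermonde determinant, Heine's formula gives
\[
e_j(H_n)=\frac1{j!\,(n-j)!}\int_{\T^n}|F|^2\,d\varsigma^n,\qquad F(z)=\Delta\big(\phi(z_1),\dots,\phi(z_j),z_{j+1},\dots,z_n\big).
\]
The polynomial $F$ has degree less than $mn$ in each variable. So the integral lies between $(mn)^{-n}\max|F|^2$ and $\max|F|^2$, and it suffices to estimate the maximum over $\T^n$.

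Choose the arguments of $\Delta$ independently, with laws $\mu_1,\dots,\mu_n$ of finite energy. Then
\begin{equation}\label{sample}
\E\log|\Delta|^2=-n^2I\Big(\frac1n\sum_i\mu_i\Big)+\sum_iI(\mu_i).
\end{equation}
Take $j$ of these laws equal to the optimal $\mu$ in \eqref{Em}, and the others equal to the optimal $\nu$. Since $I(\mu_i)\ge0$, we get $\log\max|F|^2\ge-n^2E_m(j/n)$.

Conversely, let $z^*$ be a maximiser. By Bernstein's inequality, $|F|\ge\frac12\max|F|$ whenever each $z_i$ lies in the arc of length $1/(mn^2)$ centred at $z_i^*$. Let $\mu_i$ be the uniform measure on this arc, pushed forward by $\phi$ if $i\le j$. Factorising $\phi(z)-\phi(w)$ into linear factors in $z$ shows that $I(\mu_i)\le C\log n$. Now \eqref{sample} gives $\log\max|F|^2\le-n^2E_m(j/n)+Cn\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(i)]
By \eqref{pivot}, \eqref{dbounds} and Lemma~\ref{entries}(iii), $\prod_i(1-\lambda_i)=Z(0)\ge e^{-Cn}$. Also $\lambda_1\cdots\lambda_j\ge2^{-n}e_j(M)$. So \eqref{sandwich} gives $\log p_{N,k}=\log e_j(M)+O(n)$. Now apply Lemmas~\ref{compare} and~\ref{gas}, and use that $E_m$ is Lipschitz.
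\end{proof}

\section{The intermediate regime and proof of Theorem~\ref{T1}}\label{sec:mid}

The errors in section~\ref{sec:fixed} are too large when $k=o(N)$, and are not uniform in $m$. The following proposition covers both situations.

\begin{prop}\label{mid}
If $j^2/(mn)\to\infty$ and $j/(mn)\to0$, then $\log p_{N,k}\sim-\dfrac{n^2}mE_\infty(j/n)$.
\end{prop}

Assume these hypotheses. They imply $m=o(j)$. Put
\[
r=1-\sqrt{1-j/n},\qquad h=\frac{\pi^2nr^2}m,\qquad\beta(a)=\min\big(1,r\sqrt{n/a}\big).
\]
Then $r\asymp j/n$ and $h\asymp j^2/(mn)\to\infty$. The function $\beta$ will be the optimal density of walkers. Direct integration gives
\begin{equation}\label{profile}
\int_0^n\beta(a)\,da=j,\qquad\frac{\pi^2}{3m}\int_0^na\,\beta(a)^3\,da=\frac{n^2}mE_\infty(j/n)\asymp jh .
\end{equation}

\subsection{Upper bound}

By \eqref{sandwich}, $p_{N,k}\le e^{-jh}\det(\mathbb I+e^hM)$. In view of \eqref{profile}, it suffices to show that
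\begin{equation}\label{upper}
\log\det(\mathbb I+e^hM)\le(1+o(1))\int_0^n\Theta(a)\,da,\qquad
\Theta(a):=\frac1\pi\int_0^\pi\Big(h-\frac{a\theta^2}m\Big)_+d\theta=h\beta(a)-\frac{\pi^2a\beta(a)^3}{3m}.
\end{equation}
Fix a small $\delta>0$, and then a large $R$. We apply \eqref{Fischer}. The sites below $\delta j$ form one interval, which contributes $O(\delta jh)$ because its eigenvalues are at most one. We cover the other sites by consecutive blocks
\[
B=\{a,\dots,a+L-1\},\qquad L=\big\lceil R\sqrt{ah/m}\,\big\rceil .
\]
Uniformly over these blocks, $h=o(ma)$, $L=o(a)$ and $L\beta(a)\to\infty$. It is therefore enough to prove that, for large $N$,
\begin{equation}\label{block}
\log\det(\mathbb I+e^hM_B)\le(1+O(\delta))\,L\,\Theta(a).
\end{equation}

Put $P=(1+\delta)mL/a$ and $t_p=2\pi p/P$. Poisson summation gives $M_B=M'-M''$, where
\[
M'_{bb'}=\frac1P\sum_{p\in\mathbb Z}u_b(-it_p)v_{b'}(it_p),\qquad M''_{bb'}=\sum_{l\ne0}\varphi_{bb'}(lP).
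\]

We first bound the trace norm $\|M''\|_1$. Formula \eqref{inv} expresses $[\varphi_{bb'}(lP)]$ as an integral of rank-one matrices, and the trace norm of each is at most $L$ times its largest entry. Within the block, $|\ell(b'\pm\frac12)-\ell(b)|\le(1+o(1))mL/a$. Use \eqref{master} with $\sigma$ a small multiple of $\delta L\operatorname{sgn}l$. This gives
\[
\|M''\|_1\le CL\sqrt{m/a}\,\sum_{l\ne0}e^{-c\delta^2|l|mL^2/a}=o(e^{-h}),
\]
provided $c\delta^2R^2\ge2$, which fixes $R$.

Next write $\Xi=\Xi_{a+L}$. By \eqref{uv}, the $p$-th term of $M'$ has rank one and norm at most $Ce^{-\Xi(t_p)}$. By convexity $\Xi$ is superadditive on $[0,\infty)$, and $\sum_pe^{-\Xi(t_p)}=O(1+P\sqrt{a/m})=O(\sqrt h)$. Removing the terms with smallest $|p|$, we find that the singular values of $M'$ satisfy
\[
s_i\le O(\sqrt h)\,e^{-\Xi(\pi(i-1)/P)},\qquad1\le i\le L .
\]
Put $\theta_i=\pi(i-1)/L$. The indices with $\Xi(\pi(i-1)/P)>2h$ contribute $o(e^{-h})$ to $\sum_is_i$. For the other indices the argument of $\Xi$ is $o(a)$, since $h=o(ma)$. So for them $\Xi(\pi(i-1)/P)\ge(1+\delta)^{-3}a\theta_i^2/m$, and there are $O(L\beta(a))$ of them.

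We now use the inequality $|\det(\mathbb I+A+A')|\le\det(\mathbb I+|A|)\det(\mathbb I+|A'|)$ of \cite{SS75}. It gives
\[
\log\det(\mathbb I+e^hM_B)\le\sum_{i=1}^L\Big(h-\frac{a\theta_i^2}{(1+\delta)^3m}\Big)_++O\big(L\beta(a)\log h\big).
\]
The sum is at most $h+(1+O(\delta))L\Theta(a)$, and $\Theta(a)\asymp h\beta(a)$. This proves \eqref{block}, and hence \eqref{upper}.

\subsection{Lower bound}

We need a small deviation estimate of the type due to Mogulskii \cite{Mo74}. Let $D=\{0<z_1<\dots<z_K<1\}$, and let $D_\gamma$ be the set of its points at distance more than $\gamma$ from the boundary. Put $\Lambda_K=\frac{\pi^2}2\sum_{i\le K}i^2$.

\begin{lemma}\label{small}
Given $K$ and a small $\gamma>0$, there are $\eta,\eta',C>0$ with the following property. Consider a walk in $\R^K$ with independent steps $\epsilon_t(\xi_t-\mathbf1)$, where $\xi_t$ has independent standard exponential coordinates, $|\epsilon_t|\le\eta'$ and $\mathcal T:=\sum_t\epsilon_t^2\ge1$. Let $z,z'\in D_\gamma$. With probability at least $e^{-(\Lambda_K+1)\mathcal T-C}$, the walk started at $z$ stays in $D_{4\eta}$, makes no step longer than $\eta$, and ends within $\gamma/2$ of $z'$.
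\end{lemma}

\begin{proof}
The lowest Dirichlet eigenvalue of $-\frac12\nabla^2$ in $D$ is $\Lambda_K$, with eigenfunction $\det[\sin\pi iz_l]$. Choose $\eta<\gamma/20$ so that the lowest eigenvalue in $D_{5\eta}$ is less than $\Lambda_K+\frac12$. Consider Brownian motion started in $D_{\gamma/2}$, and the event that it stays in $D_{5\eta}$ up to time $t$ and then lies within $\gamma/2$ of $z'$. For a suitable $t_0\ge1$, this event has probability at least $2e^{-(\Lambda_K+1)t}$ for $t\in[t_0,3t_0]$. For $t\in[1,t_0]$ its probability is bounded below.

By the invariance principle and compactness, the walk satisfies half these bounds once $\eta'$ is small, including the restriction on the steps. If $\mathcal T>t_0$, cut the walk into stretches with variance in $[t_0,3t_0]$ and use the Markov property.
\end{proof}

Return to the walkers of section~\ref{sub:paths}. Let $g$ be the deterministic path which equals $\ell(s)$ just before the first rightward jump of rate $s$, and which moves by $\pm1/s$ at each jump of rate $s$. After the leftward jumps of rate $s$, it equals $\ell(s)+o(1)$ as $\Lambda\to\infty$. The walker from $b$ has position $g-V$, where $V$ is a martingale started at $\ell(b)$ with steps $\pm(\xi-1)/s$. Two walkers avoid each other during a jump of rate $s$ if both values of one martingale, before and after the jump, exceed both values of the other by more than $1/s$.

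\emph{One block.} Fix a large $K$, and let $B=\{a,\dots,a+L-1\}$ satisfy
\begin{equation}\label{cond}
L\ge K,\qquad L/a\to0,\qquad mL\to\infty,\qquad a/(mL^2)\to\infty .
\end{equation}
Associate with $B$ the interval $\mathcal I_B=(\ell(a-\frac12),\ell(a+L-\frac12))$, of length $w\sim mL/a$. Divide the first $Kd$ sites of $B$, where $d=\lfloor L/K\rfloor$, into $K$ runs of $d$ sites. Remove $\lfloor d/3\rfloor$ sites from each end of each run, and call what remains the \emph{cells}. Start one walker from an arbitrary site of each cell. We claim that, with probability at least
\begin{equation}\label{cost}
\exp\Big(-\big(1+O(1/K)\big)\,L\,\frac{\pi^2a}{3m}\Big(\frac KL\Big)^3\Big),
\end{equation}
the following all hold: the walkers are disjoint, each ends in its own cell, and the martingales stay in $\mathcal I_B$ at distance $\gg1/a$ from its end points. The bound is uniform in the starting sites and in all sufficiently large $\Lambda$.

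To see this, rescale $\mathcal I_B$ to $(0,1)$, and take $\gamma$ to be a small multiple of $1/K$. The vector of martingales starts in $D_{2\gamma}$. A cell with extreme sites $b\le b'$ corresponds to the interval $(\ell(b-\frac12),\ell(b'+\frac12))$, whose rescaled length is at least $4\gamma$. Let $z'\in D_\gamma$ be the vector of midpoints of these intervals.

Consider first the jumps with rates at least $a+L-\frac12$. Their rescaled standard deviations are $O(1/(mL))$. Their total rescaled variance is
\[
\mathcal T\sim\frac{2m}{aw^2}\sim\frac{2a}{mL^2}\to\infty .
\]
So Lemma~\ref{small} applies to this part of the schedule. The jumps before and after it, down to rate $a-\frac12$, have total rescaled variance $O(1/(mL))$. By Kolmogorov's inequality, with probability tending to one they move the martingales by $o(1)$. On the intersection of these events the walkers are disjoint, because $\eta w\gg1/a$. Each martingale also stays well inside the interval of its cell during the final jumps, so each walker ends in its cell. Since $\Lambda_K+1=(1+O(1/K))\pi^2K^3/6$, this proves \eqref{cost}.

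\emph{One site.} Suppose that $m\to\infty$, and let $a$ be any site. The martingale of the walker from $a$ has total variance $O(m/a)$ and steps of standard deviation $O(1/a)$. Apply Lemma~\ref{small} with $K=1$, lengthening the walk if $\mathcal T<1$. It shows that the martingale stays within $m/(8a)$ of $\ell(a)$ with probability at least $e^{-C(1+a/m)}$. On this event the walker ends at $a$, and its martingale stays at distance $\gg1/a$ from the end points of $\mathcal I_{\{a\}}$.

\emph{All blocks.} We may assume that $j/n$ converges. Fix a small $\delta>0$, and then a small $\epsilon>0$. Working downwards from $a_n$, fill the range $a\ge\epsilon n$ with blocks of length $L=\lfloor K/\tilde\beta(a)\rfloor$, where $\tilde\beta$ is evaluated at the top site of the block and is chosen as follows.
\begin{itemize}
\item If $\lim j/n<1$, take $\tilde\beta=\min(1,(1+\delta)\beta)$. The number of walkers is at least $(1+c\delta-C\sqrt\epsilon-o(1))j$, with $c$ depending on $\lim j/n$. This exceeds $j$ when $\epsilon$ is small.
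\item If $j/n\to1$, then $m\to\infty$. Take $\tilde\beta=1$, and put a single walker on each remaining site. All $n$ sites are then used. The single walkers cost $O(\epsilon n+\epsilon^2n^2/m)=O(\epsilon jh)$ in the exponent.
\end{itemize}
In both cases \eqref{cond} holds, since $L/a=O(1/j)$, $mL\gtrsim mn/j$ and $a/(mL^2)\gtrsim h$. Let $j'\ge j$ be the number of walkers. The events for different blocks are independent. Together they make all the walkers disjoint, because the intervals $\mathcal I_B$ are disjoint.

Consider the principal submatrix of $\wedge^{j'}M$ indexed by the choices of one site from each cell. By Lemma~\ref{paths}, with $\Lambda\to\infty$, each of its row sums is at least the product of the probabilities above. The spectral radius of a non-negative matrix is at least the least row sum of any principal submatrix. Hence, by \eqref{cost} and \eqref{profile},
\[
\log(\lambda_1\cdots\lambda_j)\ge\log(\lambda_1\cdots\lambda_{j'})\ge-\big(1+O(\delta+\epsilon+1/K)+o(1)\big)\frac{n^2}mE_\infty(j/n).
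\]
Finally, $\tr M\le C\sqrt{mn}=o(j)$, so $\lambda_i\le\frac12$ for $i>j$. Thus $\sum_{i>j}\log(1-\lambda_i)\ge-C\sqrt{mn}=-o(jh)$. The lower bound in \eqref{sandwich} now completes the proof of Proposition~\ref{mid}.\qed

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Part (i) was proved in section~\ref{sec:fixed}. For (ii), let $\alpha_l>0$ and $\alpha_l/m_l\to0$. For each $l$ choose $N_l$ very large, and $k_l$ with $k_l/N_l$ very close to $\alpha_l$. By (i) and Lemma~\ref{rate} we can arrange that
\[
-\log p_{N_l,k_l}^{P_{m_l}}\sim\frac{N_l^2}4E_{m_l}(\alpha_l),\qquad \frac{k_l}{N_l}\sim\alpha_l,\qquad\frac{k_l^2}{m_lN_l}\to\infty .
\]
By Proposition~\ref{mid}, the same quantity is asymptotic to $N_l^2E_\infty(\alpha_l)/(4m_l)$. This proves (ii).

It suffices to prove \eqref{main} along subsequences. If $k/(mN)\to0$, it follows from Proposition~\ref{mid} and (ii). Otherwise, along a subsequence, $m$ is constant and $k/N$ is bounded below. Then it follows from (i) and the positivity of $E_m$.
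\end{proof}

\section{The typical scale and proof of Theorem~\ref{T2}}\label{sec:typ}

Recall that $\omega=\min(N,\sqrt{mN})$. Constants in this section may depend on $\tau$, or on the assumed bound for $m/a$.

\subsection{Generating function}

Poisson summation gives, for $0<\theta\le\pi$,
\[
\sigma_v(\theta)=2\sin(\theta/2)\sum_{l\in\mathbb Z}(-1)^l\,\frac{e^{-v(\theta+2\pi l)^2/2}}{\theta+2\pi l}.
\]
The terms with $l\ge0$ form an alternating series with decreasing terms and positive first term, and so do those with $l\le-1$. Hence $0<\sigma_v\le1$.

Let $(S_p)$ be the random walk with step law $\kappa_v$, started at $0$, and let $T$ be the first $p\ge1$ with $S_p\ge0$. The Wiener--Hopf factorisation \cite[Ch.~XVIII.3]{Fe71} gives, for $0\le\zeta\le1$,
\begin{equation}\label{WH}
\log\Big(1-\E\big[(1-\zeta)^T;S_T=0\big]\Big)=-\sum_{p\ge1}\frac{(1-\zeta)^p}p\,\PP(S_p=0)=\Phi_v(\zeta).
\end{equation}
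As $v\to\infty$ we have $\PP(S_p=0)\sim(2\pi pv)^{-1/2}$. Since $\kappa_v$ is log-concave, $\PP(S_p=0)\le C(pv)^{-1/2}$ for $v\ge1$. So, uniformly in $0\le\zeta\le1$,
\begin{equation}\label{Li}
\sqrt{2\pi v}\,\Phi_v(\zeta)\to-\Li_{3/2}(1-\zeta)\qquad(v\to\infty).
\end{equation}

\begin{lemma}\label{local}
Let $a\to\infty$ with $m/a$ bounded, and put $v=2a/m$. Then $\log d_a(\zeta)=\Phi_v(\zeta)+o(v^{-1/2})$, uniformly in $0\le\zeta\le1$.
\end{lemma}

\begin{proof}
Both $d_a$ and $e^{\Phi_v}$ are bounded below, since the first step is upwards with probability bounded below. By \eqref{pivot} and \eqref{WH}, it is therefore enough to show that
\begin{equation}\label{TV}
\sum_{p\ge1}\big|\PP_a(T=p,\mathsf X_T=a)-\PP(T=p,S_T=0)\big|=o(v^{-1/2}).
\end{equation}
For fixed $p$, paths which stay within $R\sqrt v$ of $a$ are compared by Lemma~\ref{entries}(ii). The other paths have small probability when $R$ is large, and their last step has probability $O(v^{-1/2})$ by Lemma~\ref{entries}(i). So each term of \eqref{TV} is $o(v^{-1/2})$.

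In the same way $\PP_a(T>p)=\PP(T>p)+o(1)$. For a symmetric walk, $\PP(T>p)\le\binom{2p}p4^{-p}$ by the Sparre Andersen theorem. It remains to prove that
\begin{equation}\label{hit}
\PP_b(\mathsf X_T=a)\le Cv^{-1/2}\qquad\text{for all }b<a,
\end{equation}
together with its analogue for $S$, whose proof is contained in what follows.

By Lemma~\ref{entries}(ii) and (iii), the chain climbs from any site $b$ by at least $\max(1,c\sqrt{b/m})$ with probability at least $e^{-C(1+m/b)}$. Consider the sites $b'\ge a/2$ with $i\sqrt v\le a-b'<(i+1)\sqrt v$. From any of them, $O(i+1)$ consecutive climbs reach $[a,\infty)$. So the expected number of visits to these sites before time $T$ is at most $e^{C(i+1)}$. For these sites $M_{b'a}\le Cv^{-1/2}e^{-ci^2}$. Summing over $i$ gives a contribution $O(v^{-1/2})$ to \eqref{hit}.

From an arbitrary site, $O(\sqrt{ma})$ climbs reach $[a,\infty)$, and they occur with probability at least $\exp(-C\sqrt{ma}-Cm\log2m)$. So the expected lifetime below $a$ is $e^{o(ma)}$. Since $M_{b'a}\le Ce^{-cma}$ for $b'<a/2$, the contribution of these sites is negligible.
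\end{proof}

Suppose $m/N\to0$. For each fixed $\epsilon>0$, Lemma~\ref{local} and \eqref{Li} give, uniformly in $0\le\zeta\le1$,
\begin{equation}\label{bulk}
\sum_{\epsilon\omega<a\le a_n}\log d_a(\zeta)=-\omega\,\frac{\Li_{3/2}(1-\zeta)}{\sqrt{2\pi}}+o(\omega).
\end{equation}
For fixed $\zeta\in(0,1]$, the sites $a\le\epsilon\omega$ contribute $O(\epsilon\omega)$ by \eqref{dbounds}. The same reasoning applies when $m/N\to\tau$. We obtain
\begin{equation}\label{GF}
\frac{\log Z(\zeta)}{\sqrt{mN}}\to-\frac{\Li_{3/2}(1-\zeta)}{\sqrt{2\pi}}\quad(m/N\to0),\qquad
\frac{\log Z(\zeta)}N\to\frac12\int_0^1\Phi_{t/\tau}(\zeta)\,dt\quad(m/N\to\tau).
\end{equation}
Since $0<\lambda_i<1$ and $\sum_i\lambda_i\le C\omega$, the functions $\omega^{-1}\log Z$ are analytic and locally uniformly bounded on $\C\setminus(-\infty,0]$. By Vitali's theorem, \eqref{GF} holds for all $\zeta>0$. In particular $\tr M=Z'(1)\asymp\omega$ in both cases.

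\subsection{Probability of \textit{k} real eigenvalues}

\begin{proof}[Proof of Theorem~\ref{T2}]
By \eqref{Leg} it suffices to estimate $\inf\Psi$. The function $\Psi$ is convex in $\log\zeta$. In case (a) with $x>0$, and in case (b) with $\alpha<1$, the suprema defining $J$ and $J_\tau$ are attained at finite positive $\zeta$. These cases therefore follow from \eqref{GF}. The logarithmic term in (a) is then $o(\omega)$.

For the other cases we use the bounds
\begin{equation}\label{Psi}
\Psi(\zeta)\ge(\tr M-j)\log\zeta,\qquad
\Psi(\zeta)\ge\sum_{j<i\le n}\log d_{a_i}(0)\ \ (\zeta\le1),\qquad
\Psi(\zeta)\ge\log\det M\ \ (\zeta\ge1).
\end{equation}
The first is Jensen's inequality, and the second follows from \eqref{pivot} and \eqref{dbounds}. The third holds because $Z(\zeta)\ge\zeta^n\det M$.

\emph{Case (a) with $x=0$.} Here $j\le\tr M$, so $\Psi\ge0$ for $\zeta\ge1$. Put $\mathcal L=\frac m{16}\log^+\frac m{j+1}$. By Lemma~\ref{entries}(iii), the sums of $\log q_a$ and of $\log\rho_a$ over the sites $a_j<a\le m$ are both $-\mathcal L+O(m)$, and $m=o(\omega)$. For $m<a\le\epsilon\omega$ we have $d_a(0)\ge c$. With \eqref{bulk}, the second bound in \eqref{Psi} gives
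\[
\inf\Psi\ge-\omega J(0)-\mathcal L-O(\epsilon\omega)-o(\omega).
\]
For the reverse inequality take $\zeta=e^{-\epsilon\omega/(j+1)}$, which tends to $0$. Then $-j\log\zeta\le\epsilon\omega$. For $a>a_j$ we have $\zeta\le\rho_a$, so $d_a(\zeta)\le3\rho_a$. Using this for $a\le m$, and \eqref{bulk} for $a>\epsilon\omega$, gives the matching upper bound. Finally, $\mathcal L$ differs from $\frac m{16}\log\frac{N+1}{k+1}$ by $O(m\log(N/m))=o(\omega)$.

\emph{Case (b) with $\alpha=1$.} We first show that $\lambda_n\ge c$. By Lemma~\ref{entries}(i), $M_{ab}\le Ce^{-c|a-b|}$. Fix $L$ and average over the $L$ shifted partitions of the sites into blocks of length $L$. For a real unit vector $y$, this shows that $\langle y,My\rangle$ is within $C/L$ of an average of the sums $\sum_B\langle y_B,M_By_B\rangle$. By Lemma~\ref{entries}(ii) and (iii), every limit point of the matrices $M_B$ is a Toeplitz matrix with symbol $\sigma_v$, where $0\le v\le1/\tau$ and $\sigma_0=1$. These symbols have a common positive lower bound. Taking $L$ large and $y$ an eigenvector proves the claim.

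It follows that $\log\det M\ge\log Z(\zeta_0)-n\log\zeta_0-Cn/\zeta_0$ for every $\zeta_0\ge1$. Also $j\ge\tr M$ for large $N$, by \eqref{GF}. So the first and third bounds in \eqref{Psi}, with \eqref{GF} and $\zeta_0\to\infty$, give $\inf\Psi\ge-N(J_\tau(1)+o(1))$. The reverse inequality follows from \eqref{GF} at fixed $\zeta$.

\emph{Case (c).} Put $l=n-j$ and $\mathcal L=\frac m{16}\log\frac{N+1}{k+1}$. By Lemma~\ref{entries}(iii), the sums of $\log q_{a_i}$ and of $\log\rho_{a_i}$ over $j<i\le n$ are both $-(1+o(1))\mathcal L$. So the second bound in \eqref{Psi} gives the required lower bound on $\Psi$ for $\zeta\le1$. Now let $\zeta\ge1$. If $m/N\to\tau$, then $j\le\tr M$ and $\Psi\ge0$. If $m/N\to\infty$, Gershgorin's theorem gives $\lambda_n\ge1-4\rho_{a_n}\to1$, so $\Psi\ge\log\det M=-o(N)$.

For the upper bound, count failures rather than successes in \eqref{sandwich}. The Schur complement argument behind \eqref{pivot} bounds each principal minor of $\mathbb I-M$ by the product of its diagonal entries. Hence
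\[
p_{N,k}\le e_l(\mathbb I-M)\le\binom nl\prod_{j<i\le n}2\rho_{a_i}.
\]
Since $\mathcal L\ge clm/N$ in general, and $\mathcal L\gg N$ when $m/N\to\tau$ and $k/N\to0$, we have $\log\big(2^l\binom nl\big)=o(\mathcal L+N)$. This completes the proof.
\end{proof}

\end{document}
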